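\documentclass[10pt, a4paper, reqno, oneside]{amsart}
\usepackage{amsmath, amssymb, amsthm, mathtools, fullpage}
\usepackage[colorlinks=true, linkcolor=blue, citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{thmint}{Theorem}
\renewcommand{\thethmint}{\Alph{thmint}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\omega}
\newcommand{\p}{\partial}
\newcommand{\ii}{\sqrt{-1}\,}
\newcommand{\Ric}{\operatorname{Ric}}
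\newcommand{\RicII}{\operatorname{Ric}^{\rm Ch[2]}}
\newcommand{\Fut}{\operatorname{Fut}}
\allowdisplaybreaks

\title[Second-Chern-Einstein metrics on projective manifolds]{On second-Chern-Einstein metrics on projective manifolds without K\"ahler-Einstein metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study second-Chern-Einstein metrics, that is, Hermitian metrics which are Hermite-Einstein with respect to themselves, on toric bundles over products of K\"ahler-Einstein manifolds. In every sufficiently large dimension, we construct such metrics, with positive constant Einstein factor, on toric Fano manifolds with non-zero Futaki invariant and on projective toric manifolds whose anticanonical bundle is not nef. Hence, in contrast with the case of surfaces, the equation forces neither K-semistability nor a sign on the first Chern class of a projective manifold. We also give explicit cohomogeneity one solutions which are not conformally K\"ahler, starting from complex dimension three.
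\end{abstract}

\maketitle

\section{Introduction}

Sphere bundles over K\"ahler-Einstein manifolds are a classical source of inhomogeneous Einstein metrics. Page \cite{page} and B\'erard-Bergery \cite{bb} used them to produce Hermitian Einstein metrics on Fano manifolds that carry no K\"ahler-Einstein metric. By letting the base be a product, Sakane and Koiso \cite{sakane, ks} found inhomogeneous K\"ahler-Einstein Fano manifolds, and Wang and Wang \cite{ww} found many non-K\"ahler Einstein metrics. The K\"ahler problem is the more constrained one. A positive K\"ahler-Einstein manifold is Fano and has vanishing Futaki invariant \cite{futaki}, and on Fano manifolds existence is equivalent to K-polystability, see \cite{tian, cds}.

For the Chern connection, a natural Einstein condition requires the metric to be Hermite-Einstein on the tangent bundle, the trace being taken with the metric itself \cite{gauduchon}. These are the \emph{second-Chern-Einstein} metrics. The tensor involved is also the leading term of the Hermitian curvature flows \cite{st}. Known compact examples include Hopf manifolds, holomorphically parallelizable manifolds and the homogeneous spaces of Podest\`a \cite{podesta}, see \cite{acs2}.

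On manifolds of K\"ahler type, several results point towards rigidity. Gauduchon and Ivanov \cite{gi} proved that every second-Chern-Einstein metric on a compact K\"ahler surface is conformal to a K\"ahler-Einstein metric. Broder and Pulemotov \cite{bp} proved that second-Chern-Ricci-flat metrics on complex tori are flat. Angella and Pediconi \cite[Theorem C]{ap} looked for an analogue of the Page metric on the bundles $\bP(\cO\oplus L)$, with $L$ non-trivial, over an irreducible compact Hermitian symmetric space. They showed that no invariant metric of submersion type is a solution, because all such metrics are conformally K\"ahler.

In general, a compact K\"ahler manifold with a positive second-Chern-Einstein metric is projective and rationally connected \cite{yang}, and its tangent bundle is slope semistable with respect to a Gauduchon metric. Angella, Calamai and Spotti \cite[Section 3.2]{acs2} asked whether existence is governed by a finer stability condition on the manifold, in analogy with K-stability. The first thing to decide is then whether the problem differs from the K\"ahler one at all: \emph{must a projective manifold with a positive second-Chern-Einstein metric admit a K\"ahler-Einstein metric?} \smallskip

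In this note, we show that the answer is negative, in two independent ways. Our first result removes the Futaki obstruction.

\begin{thmint}[see Theorem \ref{thm:array} and Section \ref{sec:proofA}]\label{thm:a}
In every sufficiently large dimension, there is a toric Fano manifold which has non-zero Futaki invariant and admits a Hermitian metric $\w$ with $\RicII(\w)=\w$. In particular, second-Chern-Einstein Fano manifolds need not be K-semistable.
\end{thmint}

The manifolds are $(\CP^1)^4$-bundles over $(\CP^n)^{12}$, possibly multiplied by a projective space. For our metrics, the equation depends on the Chern classes of the bundle only through moments of order at most two. When these are suitably chosen, the equation acquires reflection symmetries which the complex manifold does not have, and which eliminate the cokernel of its linearization. The Futaki invariant depends on higher moments, and it survives.

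Our second result shows that even the positivity of the first Chern class is unnecessary.

\begin{thmint}[see Theorem \ref{thm:nonfano} and Section \ref{sec:proofB}]\label{thm:b}
Fix an integer $\ell\geq 2$. For every sufficiently large $n$, the projective toric manifold
$$
X=\bP\big(\cO\oplus\cO(\underbrace{-1,\dots,-1}_{n},\underbrace{1,\dots,1}_{n},-\ell,\ell)\big)\longrightarrow(\CP^1)^{2n+2}
$$
admits a cohomogeneity one Hermitian metric $\w$ with $\RicII(\w)=\w$. It contains a smooth rational curve of anticanonical degree $2-\ell$, and it has no K\"ahler-Einstein metric. In particular, every sufficiently large dimension contains projective manifolds with $\RicII(\w)=\w$ whose anticanonical bundle is not nef.
\end{thmint}

Here we start from a Koiso-Sakane metric whose circle orbits become short as $n\to\infty$. A further twist of the bundle then has little effect on the curvature, although it destroys the Fano condition.

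Two comments are in order. Firstly, if the trace is taken with an auxiliary K\"ahler metric, then the tangent bundle is Hermite-Einstein as soon as it is polystable, and this happens on many Fano manifolds without K\"ahler-Einstein metrics, see \cite{wuebben}. The difficulty in Theorems \ref{thm:a} and \ref{thm:b} is that the two metrics have to coincide. Secondly, a constant Einstein factor does not come for free. Obtaining it by a conformal change is an instance of the positive Chern-Yamabe problem \cite{acs1}, which is not always solvable \cite{cw}.

Finally, the conformal rigidity of \cite{gi} already fails on threefolds. The following metrics are counterparts of the Page metric, and show that the irreducibility of the base is essential in the non-existence result of \cite{ap}.

\begin{thmint}[see Section \ref{sec:proofC}]\label{thm:c}
For every $n\geq1$, the manifold $\bP(\cO\oplus\cO(-1,1))\to\CP^n\times\CP^n$ has an explicit cohomogeneity one second-Chern-Einstein metric which is not locally conformally K\"ahler. Its conformal class contains a cohomogeneity one metric $\w$ with $\RicII(\w)=\w$.
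\end{thmint}

We do not compute the dimension thresholds in Theorems \ref{thm:a} and \ref{thm:b}, and we do not know whether similar examples exist in dimension three. Nor do we identify the stability condition sought in \cite{acs2}. Our results show that it can imply neither K-semistability nor the Fano property. \medskip

Section \ref{sec:prel} fixes the conventions. Section \ref{sec:bundles} introduces the bundles and describes their curvature and Futaki invariant. Theorem \ref{thm:a} is proved in Section \ref{sec:fano}, and Theorems \ref{thm:b} and \ref{thm:c} in Section \ref{sec:cohom1}. Two computations are postponed to Appendix \ref{app}.

\section{Preliminaries}\label{sec:prel}

This section collects the facts on the Chern connection and on the Futaki invariant that will be used later.

\subsection{Second-Chern-Einstein metrics} \hfill\par

Let $\w=\ii g_{I\bar J}\,dz^I\wedge d\bar z^J$ be a Hermitian metric on a complex manifold $X$ of complex dimension $m$, and set $\Delta\coloneqq g^{I\bar J}\p_I\p_{\bar J}$. The \emph{second Chern-Ricci form} is $\RicII(\w)=\ii S_{K\bar L}\,dz^K\wedge d\bar z^L$, where
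\begin{equation}\label{eq:S}
S_{K\bar L}=-\Delta g_{K\bar L}+g^{I\bar J}g^{A\bar B}\,\p_Ig_{K\bar B}\,\p_{\bar J}g_{A\bar L}\,.
\end{equation}
If $\w$ is K\"ahler, this is the Ricci form $\Ric(\w)\in2\pi c_1(X)$. We normalize the Fubini-Study metric on $\CP^n$ by $\w_{\rm FS}\in 2\pi c_1(\cO(1))$, so that $\Ric(\w_{\rm FS})=(n+1)\w_{\rm FS}$.

\begin{definition}
The metric $\w$ is \emph{second-Chern-Einstein} if $\RicII(\w)=\lambda\w$ for a smooth function $\lambda$, called the \emph{Einstein factor}. It is \emph{positive} if $\lambda>0$.
\end{definition}

Equation \eqref{eq:S} gives $\RicII(e^\psi\w)=\RicII(\w)-(\Delta\psi)\w$. Hence, if $\w$ has Einstein factor $\lambda$, then $e^\psi\w$ has Einstein factor $1$ if and only if
\begin{equation}\label{eq:conf}
\Delta\psi+e^\psi=\lambda\,.
\end{equation}
A product of metrics with Einstein factor $1$ again has Einstein factor $1$.

\subsection{The Futaki invariant} \hfill\par

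Let $X$ be Fano, let $V$ be a holomorphic vector field, and let $\Omega$ be a volume form, with Ricci form $\Ric(\Omega)=-\ii\p\bar\p\log\Omega$. By \cite{futaki, fm}, the number
\begin{equation}\label{eq:fut}
\Fut(V)\coloneqq\int_X\operatorname{div}_\Omega(V)\,\Ric(\Omega)^m
\end{equation}
does not depend on $\Omega$, and it is the Futaki invariant up to a non-zero constant. It vanishes if $X$ is K\"ahler-Einstein. If $V$ generates a $\bC^*$-action and $\Fut(V)\neq0$, then one of the product test configurations defined by $\pm V$ is destabilizing, so $X$ is not K-semistable. By \eqref{eq:fut}, the non-vanishing of $\Fut(V)$ persists on the product of $X$ with any Fano manifold.

\section{Toric bundles over products of K\"ahler-Einstein manifolds}\label{sec:bundles}

We now describe the manifolds and metrics used in all three theorems. For one-dimensional fibres, this is the setting of \cite{ks, ww}.

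\subsection{Construction of the manifolds} \hfill\par

Let $(P_j,\w_j)$, $1\leq j\leq r$, be compact K\"ahler manifolds with $\dim_\bC P_j=n_j$ and $\Ric(\w_j)=p_j\w_j$, where $p_j>0$. On $P\coloneqq P_1\times\dots\times P_r$, take holomorphic line bundles $L_1,\dots,L_k$ with
$$
-2\pi c_1(L_\alpha)=\sum_jq_{j\alpha}[\w_j]\,,\qquad q_{j\alpha}\in\bR\,,
$$
and consider the projective manifold
$$
X\coloneqq\bP(\cO\oplus L_1)\times_P\dots\times_P\bP(\cO\oplus L_k)\,.
$$
It is toric whenever $P$ is. By the $\p\bar\p$-lemma, $L_\alpha$ has a Hermitian norm such that, away from the zero section, $s_\alpha\coloneqq\log|\cdot|^2$ satisfies $\ii\p\bar\p s_\alpha=\sum_jq_{j\alpha}\w_j$. On the dense open set where $s=(s_1,\dots,s_k)$ is finite, we consider the Hermitian metrics
\begin{equation}\label{eq:metric}
\w=\sum_{j=1}^rh_j(s)\,\w_j+\sum_{\alpha=1}^kf_\alpha(s)\,\ii\p s_\alpha\wedge\bar\p s_\alpha\,.
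\end{equation}

A function of $s\in\bR^k$ will be called \emph{admissible} if, after the substitution $s_\alpha=\log|u_\alpha|^2$, it extends smoothly from $(\bC^*)^k$ to $(\CP^1)^k$. Since $X\to P$ has structure group $\mathsf U(1)^k$, admissible functions are smooth on $X$. Basic examples are
$$
w_\alpha\coloneqq\tanh\frac{s_\alpha}2\,,\qquad\sigma_\alpha\coloneqq\frac1{1+\cosh s_\alpha}=\frac{1-w_\alpha^2}2\,,
$$
which satisfy $\p_{s_\alpha}w_\alpha=\sigma_\alpha$ and $\p_{s_\alpha}\log\sigma_\alpha=-w_\alpha$.

\begin{remark}\label{rem:smooth}
In a local trivialization with $e^{s_\alpha}=|u|^2e^\varphi$, we have
$$
\sigma_\alpha\,\ii\p s_\alpha\wedge\bar\p s_\alpha=\frac{2e^\varphi}{(1+|u|^2e^\varphi)^2}\,\ii(du+u\,\p\varphi)\wedge(d\bar u+\bar u\,\bar\p\varphi)\,,
$$
and a symmetric formula holds at $u=\infty$. Therefore, \eqref{eq:metric} extends to a smooth Hermitian metric on $X$ provided that all the functions $\log h_j$ and $\log(f_\alpha/\sigma_\alpha)$ are admissible.
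\end{remark}

\subsection{Curvature and Futaki invariant} \hfill\par

The next proposition is proved in Appendix \ref{app}. For $k=r=1$ and a symmetric base, it is the formula for the second Chern-Ricci tensor in \cite[Section 3.3]{ap}, written in other variables.

\begin{prop}\label{prop:ricci}
On functions of $s$, the operator $\Delta$ of the metric \eqref{eq:metric} is
\begin{equation}\label{eq:lap}
\Delta=\sum_\alpha\frac1{f_\alpha}\,\p_{s_\alpha}^2+\sum_\alpha\Big(\sum_j\frac{n_jq_{j\alpha}}{h_j}\Big)\p_{s_\alpha}\,.
\end{equation}
Moreover, $\RicII(\w)=\lambda\w$ if and only if
\begin{align}
-\Delta\log h_j+\frac{p_j}{h_j}-\sum_\alpha\frac{q_{j\alpha}^2f_\alpha}{h_j^2}&=\lambda&&\text{for all }j\,,\label{eq:base}\\
-\Delta\log f_\alpha+f_\alpha\sum_j\frac{n_jq_{j\alpha}^2}{h_j^2}&=\lambda&&\text{for all }\alpha\,,\label{eq:fibre}\\
\sum_j\frac{n_jq_{j\alpha}q_{j\beta}}{h_j^2}&=0&&\text{for all }\alpha\neq\beta\,.\label{eq:mixed}
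\end{align}
\end{prop}

The following facts are well known, compare \cite{ks, mabuchi}. We include a proof in our notation.

\begin{prop}\label{prop:futaki}
The class $2\pi c_1(X)$ restricts to $\sum_j(p_j-\sum_\alpha q_{j\alpha})[\w_j]$ on the section $\{w_1=\dots=w_k=-1\}\simeq P$. If $p_j>\sum_\alpha|q_{j\alpha}|$ for all $j$, then $X$ is Fano. In this case, if $V$ generates the scalar $\bC^*$-action on $L_1$, then $\Fut(V)$ is a non-zero multiple of
\begin{equation}\label{eq:bary}
\int_{[-1,1]^k}w_1\prod_j\Big(1+\frac1{p_j}\sum_\alpha q_{j\alpha}w_\alpha\Big)^{n_j}dw\,.
\end{equation}
\end{prop}

\begin{proof}
Let $\Omega$ be the volume form of the metric \eqref{eq:metric} with $h_j=1$ and $f_\alpha=\sigma_\alpha$. Then
$$
\Ric(\Omega)=\sum_jp_j\w_j-\sum_\alpha\ii\p\bar\p\log\sigma_\alpha=\sum_j\Big(p_j+\sum_\alpha q_{j\alpha}w_\alpha\Big)\w_j+\sum_\alpha\sigma_\alpha\,\ii\p s_\alpha\wedge\bar\p s_\alpha\,.
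$$
Together with Remark \ref{rem:smooth}, this proves the first two claims. For the last one, note that $\operatorname{div}_\Omega V=\p_{s_1}\log\sigma_1=-w_1$ and $\sigma_\alpha\,ds_\alpha=dw_\alpha$, and integrate \eqref{eq:fut} over the base and the torus orbits.
\end{proof}

\section{Second-Chern-Einstein metrics on K-unstable Fano manifolds}\label{sec:fano}

In this section, we prove an existence theorem for bundles whose matrix $(q_{j\alpha})$ is an orthogonal array, and then choose an array for which the Futaki invariant is non-zero.

\subsection{Reflection-invariant solutions} \hfill\par

\begin{theorem}\label{thm:array}
For every $k\geq1$, there is $\eta_k>0$ with the following property. Assume that all the $p_j$ are equal to the same number $p$, that $q_{j\alpha}\in\{\pm1\}$, and that
\begin{equation}\label{eq:array}
\sum_jn_jq_{j\alpha}=0\quad\text{for all }\alpha\,,\qquad\sum_jn_jq_{j\alpha}q_{j\beta}=0\quad\text{for all }\alpha\neq\beta\,.
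\end{equation}
If $N\coloneqq\dim_\bC P\leq\eta_k\,p^2$, then $X$ admits a Hermitian metric $\w$ with $\RicII(\w)=\w$.
\end{theorem}

\begin{proof}
We look for a solution of the form
$$
h_1=\dots=h_r=p\,e^{-v_0}\,,\qquad f_\alpha=\sigma_\alpha e^{-v_\alpha}\,,
$$
with $v_0,\dots,v_k$ admissible. By \eqref{eq:array}, Equation \eqref{eq:mixed} holds and the first order part of \eqref{eq:lap} vanishes. Thus $\Delta=\sum_{\beta=1}^ke^{v_\beta}\Delta_\beta$, where
$$
\Delta_\beta\coloneqq\sigma_\beta^{-1}\p_{s_\beta}^2=\tfrac12\,\p_{w_\beta}(1-w_\beta^2)\,\p_{w_\beta}
$$
is one half of the Laplacian of the unit sphere, acting on the $\beta$-th factor of $(\CP^1)^k=(S^2)^k$. Since $\Delta_\alpha\log\sigma_\alpha=-1$, Equations \eqref{eq:base} and \eqref{eq:fibre} with $\lambda=1$ become
\begin{equation}\label{eq:system}
\begin{aligned}
\sum_{\beta=1}^ke^{v_\beta}\Delta_\beta v_0+e^{v_0}-1&=x\sum_{\beta=1}^k\sigma_\beta\,e^{2v_0-v_\beta}\,,\\
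\sum_{\beta=1}^ke^{v_\beta}\Delta_\beta v_\alpha+e^{v_\alpha}-1&=-y\,\sigma_\alpha\,e^{2v_0-v_\alpha}\,,\qquad1\leq\alpha\leq k\,,
\end{aligned}
\end{equation}
where $x=p^{-2}$ and $y=Np^{-2}$. We regard \eqref{eq:system} as a system on the fixed manifold $(S^2)^k$, depending on parameters $(x,y)\in\bR^2$.

Let $\mathsf G$ be the compact group generated by the rotations of each sphere about its axis and by the reflections $w_\alpha\mapsto-w_\alpha$. The functions $\sigma_\alpha$ are $\mathsf G$-invariant. Hence the difference of the two sides of \eqref{eq:system} defines a smooth map
$$
\bR^2\times\big(C^{2,1/2}_{\mathsf G}\big)^{k+1}\longrightarrow\big(C^{0,1/2}_{\mathsf G}\big)^{k+1}
$$
between spaces of invariant H\"older functions. It vanishes at the origin, where its derivative with respect to $v$ acts on each component as $\sum_\beta\Delta_\beta+1$.

On $\mathsf G$-invariant functions, this self-adjoint elliptic operator is diagonalized by the products of Legendre polynomials in $w_1,\dots,w_k$ of \emph{even} degrees $l_1,\dots,l_k$. The eigenvalues are $1-\frac12\sum_\beta l_\beta(l_\beta+1)$, so each is either $1$ or at most $-2$. The derivative is therefore an isomorphism.

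By the Implicit Function Theorem, there is $\eta_k>0$ such that \eqref{eq:system} has an invariant solution whenever $|x|,|y|\leq\eta_k$. Each component solves a scalar elliptic equation, so the solution is smooth by Schauder theory. Our parameters satisfy $0<x\leq y\leq\eta_k$, and we conclude by Remark \ref{rem:smooth} and Proposition \ref{prop:ricci}.
\end{proof}

\subsection{Proof of Theorem \ref{thm:a}}\label{sec:proofA} \hfill\par

Take $k=4$, $r=12$ and $(P_j,\w_j)=(\CP^n,\w_{\rm FS})$, so that $p=n+1$ and $N=12n$. Let $L_\alpha=\cO(-q_{1\alpha},\dots,-q_{12\,\alpha})$, where the rows of the matrix $(q_{j\alpha})$ are the following elements of $\{\pm1\}^4$:
\begin{itemize}
\item the vector $(1,1,1,1)$, taken twice;
\item the six vectors with exactly two negative entries;
\item the four vectors with exactly three negative entries.
\end{itemize}
This is a twelve-run orthogonal array, of the kind introduced by Plackett and Burman \cite{pb}. For $I\subset\{1,2,3,4\}$, set $J_I\coloneqq\sum_j\prod_{\alpha\in I}q_{j\alpha}$. Adding the contributions of the three groups of rows, we find
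$$
\begin{array}{c|c|c|c|c|c}
|I|&0&1&2&3&4\\\hline
J_I&12&2+0-2=0&2-2+0=0&2+0+2=4&2+6-4=4
\end{array}
$$
So \eqref{eq:array} holds. Since $N/p^2\to0$, Theorem \ref{thm:array} provides a metric with $\RicII(\w)=\w$ for all large $n$. The manifold $X$ is toric, and it is Fano for $n\geq4$ by Proposition \ref{prop:futaki}.

It remains to show that \eqref{eq:bary} is non-zero. Any function $\Phi$ on $[-1,1]^4$ splits uniquely as $\sum_I\Phi_I$, where $\Phi_I$ is odd in $w_\alpha$ for $\alpha\in I$ and even in the other variables. Take $\Phi\coloneqq n\log\big(1+p^{-1}(w_1+\dots+w_4)\big)$. The product $\Pi$ appearing in \eqref{eq:bary} satisfies
$$
\log\Pi=\sum_IJ_I\Phi_I=12\,\Phi_\emptyset+4\sum_{|I|\geq3}\Phi_I\,.
$$
Since $n=p-1$, the Taylor expansion of the logarithm gives, uniformly on the cube,
$$
\Phi_\emptyset=O(p^{-1})\,,\qquad\Phi_I=2p^{-2}\prod_{\alpha\in I}w_\alpha+O(p^{-3})\ \text{ if }|I|=3\,,\qquad\Phi_{\{1,2,3,4\}}=-6p^{-3}w_1w_2w_3w_4+O(p^{-4})\,.
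$$
Now expand $\exp(4\sum_{|I|\geq3}\Phi_I)$. The terms of degree at least three are $O(p^{-6})$. Among the remaining ones, the only term of parity $\{1\}$ is $16\,\Phi_{\{2,3,4\}}\Phi_{\{1,2,3,4\}}$. Hence $\Pi_{\{1\}}=-192\,p^{-5}w_1w_2^2w_3^2w_4^2+O(p^{-6})$, and
$$
\int_{[-1,1]^4}w_1\Pi\,dw=\int_{[-1,1]^4}w_1\Pi_{\{1\}}\,dw=-192\,\big(\tfrac23\big)^4p^{-5}+O(p^{-6})\,.
$$
This is non-zero for large $n$, which proves the theorem in dimension $12n+4$. Products with $\CP^1,\dots,\CP^{11}$ cover the other large dimensions. \qed

\section{Cohomogeneity one second-Chern-Einstein metrics}\label{sec:cohom1}

In this section, we take $k=1$ and drop the index $\alpha$. Theorem \ref{thm:b} will follow from the next statement, in which $p$ may be arbitrarily small.

\begin{theorem}\label{thm:nonfano}
Given real numbers $a>1$, $p>0$ and an integer $d\geq1$, there is $n_0$ with the following property. Assume that $k=1$, $r=4$, and
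$$
(n_j)=(n,n,d,d)\,,\qquad(p_j)=(a,a,p,p)\,,\qquad(q_j)=(1,-1,1,-1)\,,
$$
with $n\geq n_0$. Then $X$ admits a Hermitian metric $\w$ of the form \eqref{eq:metric} with $\RicII(\w)=\w$.
\end{theorem}

A K\"ahler-Einstein metric of this form would have $h_j=p_j+q_jt$ for a moment map $t\in[-1,1]$, which is impossible if $p\leq1$. We shall keep $h_1,h_2$ close to these values, but take $h_3=h_4$ close to the constant $p$.

\subsection{The reduced equations} \hfill\par

The unknowns are three even functions $\delta,\phi,\psi$ of $t\in[-1,1]$, and a prime denotes $d/dt$. With $\delta$ we associate the constant $b\coloneqq e^{\delta(1)}$, which we assume to be smaller than $a$, and the functions
\begin{equation}\label{eq:def1}
\rho\coloneqq be^{-\delta},\quad Q\coloneqq a^2-b^2t^2,\quad H\coloneqq\frac{2(a^2+b^2t^2)}{Q^2},\quad\kappa\coloneqq\frac{b^2-\rho^2}Q,\quad\Lambda\coloneqq\frac{2nb\rho}Q-2\kappa\,.
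\end{equation}
Let $\Gamma$ be the solution of $\Gamma'=t(\Lambda\Gamma-\rho)$ with $\Gamma(1)=0$, that is,
\begin{equation}\label{eq:Gamma}
\Gamma(t)=\int_t^1\tau\rho(\tau)\exp\Big(-\int_t^\tau\xi\Lambda(\xi)\,d\xi\Big)d\tau\,.
\end{equation}
It is even and positive on $(-1,1)$, and $\Gamma'(1)=-\rho(1)=-1$. We also set
\begin{equation}\label{eq:def2}
\begin{gathered}
G\coloneqq\frac\Gamma\rho\,,\qquad E\coloneqq\kappa G\,,\qquad\theta\coloneqq1-\Lambda G\,,\qquad B\coloneqq1+\theta-\frac{4\rho^2G}Q\,,\\
c\coloneqq b\,\frac{1-e^{-\delta}}\delta\Big((n\rho-b-\rho)HG+\frac{b+\rho}Q\,(G+2t^2\theta)\Big)\,,
\end{gathered}
\end{equation}
where the quotient $(1-e^{-\delta})/\delta$ is extended by $1$ at $\delta=0$. Finally, we write
$$
\cL u\coloneqq Gu''+(1+2E)(u-tu')\,,\qquad R(u)\coloneqq(1+2u)E-(e^u-1-u)\,.
$$

\begin{prop}\label{prop:reduction}
Let $\delta,\phi,\psi$ be smooth even functions on $[-1,1]$, with $b<a$, such that
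\begin{equation}\label{eq:reduced}
\begin{aligned}
G\delta''-tB\delta'-c\,\delta&=-2d\,p^{-2}e^{2\phi}\rho^2G\,,\\
\cL\phi&=R(\phi)+p^{-2}e^{2\phi}\rho^2G\,,\\
\cL\psi&=R(\psi)\,.
\end{aligned}
\end{equation}
Define $t$ as a function of $s$ by $s=\int_0^td\tau/\Gamma(\tau)$, and let $\w$ be given by \eqref{eq:metric} with
$$
h_1=a+bt\,,\qquad h_2=a-bt\,,\qquad h_3=h_4=p\,e^{-\phi}\,,\qquad f=\rho\,\Gamma\,.
$$
Then $e^\psi\w$ is a smooth second-Chern-Einstein metric on $X$ with Einstein factor $1$.
\end{prop}

The proof is in Appendix \ref{app}. If the factors $P_3,P_4$ are omitted, then $\delta=0$ gives the Koiso-Sakane metric.

From now on, we work on $[0,1]$ and set $\e\coloneqq n^{-1/2}$. Constants denoted by $C$, or implicit in $O(\cdot)$, depend only on $a,p,d$ unless otherwise stated. Notice that \eqref{eq:def1}--\eqref{eq:def2} make sense when $\delta$ is merely continuous.

\begin{lemma}\label{lem:coeff}
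If $n$ is large and $\delta\in C^0([0,1])$ satisfies $|\delta|\leq\e$, then $b<a$ and
$$
C^{-1}\min\{\e^2,1-t\}\leq G\leq C\min\{\e^2,1-t\}\,,\qquad|E|\leq C\e^3\,,\qquad\tfrac12\leq B\leq2\,,\qquad C^{-1}nG\leq c\leq C\,.
$$
\end{lemma}

\begin{proof}
We have $b,\rho=1+O(\e)$. As $a>1$, the functions $Q$ and $H$ are bounded between positive constants. Hence $\kappa=O(\e)$ and
\begin{equation}\label{eq:rhoL}
\frac\rho\Lambda=\frac Q{2nb}\big(1+O(\e^3)\big)\,.
\end{equation}
By \eqref{eq:Gamma}, $\Gamma(t)$ is the integral of $\rho/\Lambda$ against a positive measure on $[t,1]$ of total mass $1-\exp(-\int_t^1\xi\Lambda\,d\xi)$. This mass is comparable to $\min\{1,n(1-t)\}$, which gives the bounds on $G$ and $E$.

The mass is at most $1$ and $Q$ is decreasing, so \eqref{eq:rhoL} also gives $\Lambda G=\Gamma\Lambda/\rho\leq1+C\e^3$. Thus $-C\e^3\leq\theta\leq1$, and the bounds on $B$ follow. At a point where $\theta<0$, we have $G>1/\Lambda\geq\e^2/C$. Therefore $\theta\geq-C\e G$ everywhere, and the bounds on $c$ follow from \eqref{eq:def2}.
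\end{proof}

\subsection{A singular boundary value problem} \hfill\par

The three operators on the left of \eqref{eq:reduced} are covered by the following lemma, in which $G,B,c$ denote arbitrary coefficients.

\begin{lemma}\label{lem:linear}
Let $G,B,c,F\in C^0([0,1])$, with $\frac12\leq B\leq2$, and with $G/(1-t)$ positive and bounded on $[0,1)$. Assume that either $c>0$ on $[0,1)$, or $c=-B$. Then the problem
\begin{equation}\label{eq:linear}
Gu''-tBu'-cu=F\,,\qquad u'(0)=0
\end{equation}
has a unique solution $u\in C^2([0,1))$ with bounded derivative. It belongs to $C^1([0,1])$, and
\begin{equation}\label{eq:C1}
\sup|u'|\leq\Big(4+\int_0^{1/2}\frac{dt}G\Big)\sup|cu+F|\,.
\end{equation}
Moreover, the following hold for any $K>0$ and $0<\e\leq\frac12$.
\begin{itemize}
\item[a)] If $c>0$ on $[0,1)$ and $|F|\leq Kc$, then $|u|\leq K$.
\item[b)] Suppose that $c=-B$, that $G\leq K\e^2$ on $[0,1]$, that $G\geq\e^2/K$ on $[0,\e]$, and that $|F|\leq K(\e^2+\e t^2)$. Then $|u|\leq C\e(t+\e)$, where $C$ depends only on $K$.
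\end{itemize}
\end{lemma}

\begin{proof}
The function $W(t)\coloneqq\exp(-\int_0^t\tau B/G\,d\tau)$ decreases to $0$ as $t\to1$, and the differential equation reads $(Wu')'=(cu+F)W/G$. A solution with bounded derivative therefore satisfies
\begin{equation}\label{eq:volterra}
u'(t)=-\frac1{W(t)}\int_t^1\frac WG\,(cu+F)\,d\tau\,.
\end{equation}
On $[\frac12,1)$ we have $W/G=-W'/(\tau B)\leq-4W'$. Hence, for any continuous $u$, the right-hand side of \eqref{eq:volterra} obeys the bound in \eqref{eq:C1}. It is a weighted mean of $-(cu+F)/(\tau B)$ over $[t,1]$, so it has a limit as $t\to1$.

Integrating \eqref{eq:volterra} from $t$ to $1$, we obtain an equivalent equation $u=u(1)+\mathcal V(cu)+\mathcal VF$. The operator $\mathcal V$ preserves non-negativity, and $|\mathcal Vv(t)|\leq C_1\int_t^1\sup_{[\tau,1]}|v|\,d\tau$ for some $C_1$. The $l$-th power of $u\mapsto\mathcal V(cu)$ has norm at most $(C_1\sup|c|)^l/l!$. So the Neumann series converges, and there is exactly one solution for each value of $u(1)$.

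Let $u_0$ be the solution with $F=0$ and $u_0(1)=1$. If $c>0$ on $[0,1)$, then $u_0\geq1$, and $u_0'(0)<0$ by \eqref{eq:volterra}. If $c=-B$, then $u_0=t$. In both cases $u_0'(0)\neq0$, so exactly one value of $u(1)$ gives $u'(0)=0$.

To prove (a), suppose that $u>K$ on a maximal interval $(t_0,t_1)\subset(0,1)$. There $cu+F>0$, so $Wu'$ is strictly increasing. However, $Wu'\geq0$ at $t_0$, since either $t_0=0$ or $u(t_0)=K$. Likewise $Wu'\leq0$ at $t_1$, since either $t_1=1$ or $u(t_1)=K$. This is a contradiction. The same argument applies to $-u$.

To prove (b), set $z\coloneqq u-tu'$. Then $Gu''=F-Bz$ and $z'=-tu''$, whence $(Wz)'=W'F/B$ and
$$
z(t)=\frac1{W(t)}\int_t^1(-W')\,\frac FB\,d\tau\,.
$$
Integrating by parts and using $\tau W=-W'G/B$, we get
$$
\int_t^1(-W')\,\tau^2\,d\tau=t^2W(t)+2\int_t^1(-W')\,\frac GB\,d\tau\leq(t^2+4K\e^2)\,W(t)\,.
$$
It follows that $|z|\leq C(\e^2+\e t^2)$. On $[0,\e]$, this gives $|u''|=|F-Bz|/G\leq C$. Since $u(0)=z(0)$ and $u'(0)=0$, we obtain $|u|\leq C\e^2$ there. On $[\e,1]$, the identity $(u/t)'=-z/t^2$ yields
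$$
\frac{|u(t)|}t\leq C\e+C\int_\e^1\Big(\frac{\e^2}{\tau^2}+\e\Big)d\tau\leq C\e\,.\qedhere
$$
\end{proof}

\subsection{Proof of Theorem \ref{thm:b}}\label{sec:proofB} \hfill\par

\begin{proof}[Proof of Theorem \ref{thm:nonfano}]
Consider the closed, bounded, convex set
$$
\cK\coloneqq\big\{(\delta,\phi,\psi)\in C^0([0,1])^3\ :\ |\delta|\leq\e\,,\ \ |\phi|,|\psi|\leq\sqrt\e\,(t+\e)\big\}\,.
$$
Given an element of $\cK$, we use it to evaluate all the coefficients and all the right-hand sides in \eqref{eq:reduced}. This produces three linear problems of the form \eqref{eq:linear}. In the last two, the coefficients $B$ and $-c$ are both equal to $1+2E$. By Lemmas \ref{lem:coeff} and \ref{lem:linear}, for large $n$ they have unique solutions, which we denote by $(\hat\delta,\hat\phi,\hat\psi)=\cT(\delta,\phi,\psi)$.

The first right-hand side is bounded in absolute value by $CG\leq C\e^2c$. So Lemma \ref{lem:linear}(a) gives $|\hat\delta|\leq C\e^2$. The other two are bounded by
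$$
C\big(|E|+G+\phi^2+\psi^2\big)\leq C(\e^2+\e t^2)\,.
$$
So Lemma \ref{lem:linear}(b) gives $|\hat\phi|,|\hat\psi|\leq C\e(t+\e)$. Hence $\cT(\cK)\subset\cK$ for all $n\geq n_0(a,p,d)$.

Fix such an $n$. By \eqref{eq:C1} and Lemma \ref{lem:coeff}, the set $\cT(\cK)$ is bounded in $C^1$, hence precompact in $C^0$. The map $\cT$ is also continuous. Indeed, along a convergent sequence in $\cK$, the coefficients and the right-hand sides converge uniformly. By the equations, every subsequence of the images has a further subsequence converging in $C^0([0,1])\cap C^2_{\rm loc}([0,1))$. The limit has bounded derivative and solves the limiting problems, so by uniqueness it is the image of the limit. By the Schauder Fixed Point Theorem, $\cT$ has a fixed point $(\delta,\phi,\psi)$.

We are left with its regularity. Since the derivatives vanish at $0$, the even extensions of $\delta,\phi,\psi$ are of class $C^2$ on $(-1,1)$. Together with $\Gamma$, they solve a non-singular system of ordinary differential equations with smooth coefficients. They are therefore smooth on $(-1,1)$.

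Near $t=1$ they are of class $C^1$. Assume that they are of class $C^l$ for some $l\geq1$, and set $x\coloneqq1-t$. Then $\Gamma$ is $C^{l+1}$, so $G/x$ is $C^l$, with value $1$ at $x=0$. Hence each $y\in\{\delta',\phi',\psi'\}$ is a bounded solution of an equation
$$
x\,\frac{dy}{dx}+\nu(x)\,y=Z(x)\,,\qquad\nu,Z\in C^l\,,\quad\nu(0)>0\,.
$$
The function $M(x)\coloneqq\exp\int_0^x(\nu(\xi)-\nu(0))\,\xi^{-1}d\xi$ is $C^l$, and the integrating factor $x^{\nu(0)-1}M$ gives
$$
M(x)\,y(x)=\int_0^1\xi^{\nu(0)-1}(MZ)(\xi x)\,d\xi\,.
$$
So $y$ is $C^l$. By induction, $\delta,\phi,\psi$ are smooth on $[-1,1]$, and Proposition \ref{prop:reduction} applies.
\end{proof}

To deduce Theorem \ref{thm:b}, take $P_1=P_2=(\CP^1)^n$ with the product of the metrics $\w_{\rm FS}$, and $P_3=P_4=\CP^1$ with the metric $\ell\,\w_{\rm FS}$. Then $a=2$, $p=2/\ell$, $d=1$, and $X$ is the manifold in the statement. For large $n$, Theorem \ref{thm:nonfano} gives the required metric. It is invariant under $\mathsf{SU}(2)^{2n+2}$, whose principal orbits are the level sets of $s$.

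By Proposition \ref{prop:futaki}, a copy of $P_3$ in the section $\{w=-1\}$ has anticanonical degree $(p-1)\ell=2-\ell\leq0$. On the other hand, a fibre of $X\to P$ has anticanonical degree $2$. Thus $c_1(X)$ is not a real multiple of a K\"ahler class, and $X$ has no K\"ahler-Einstein metric. For $\ell\geq3$, the anticanonical bundle is not nef. The manifolds $X$ and $X\times\CP^1$ cover all large dimensions. \qed

\subsection{Proof of Theorem \ref{thm:c}}\label{sec:proofC} \hfill\par

Take $r=2$, $(P_j,\w_j)=(\CP^n,\w_{\rm FS})$ and $(q_j)=(1,-1)$, and consider
$$
\w\coloneqq\w_1+\w_2+f\,\ii\p s\wedge\bar\p s\,,\qquad f\coloneqq\frac1{n+1+n\cosh s}=\frac\sigma{n+\sigma}\,.
$$
This metric is smooth by Remark \ref{rem:smooth}, and it has cohomogeneity one under $\mathsf{SU}(n+1)^2$. We have $\Delta=f^{-1}\p_s^2$ and
\begin{equation}\label{eq:explicit}
-\p_s^2\log f=(n+1)f-(2n+1)f^2\,.
\end{equation}
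So \eqref{eq:base} and \eqref{eq:fibre} hold with $\lambda=n+1-f$. Moreover, $d\w=f\,ds\wedge(\w_2-\w_1)$. An identity $d\w=\vartheta\wedge\w$, tested on the two factors of the base, would give both $\vartheta(\p_s)=-f$ and $\vartheta(\p_s)=f$. Hence $\w$ is not locally conformally K\"ahler.

On the unit sphere, Equation \eqref{eq:conf} reads $\Delta_{S^2}\psi+Ke^\psi=K\lambda$, where $K\coloneqq2f/\sigma>0$. Integrating \eqref{eq:explicit}, and using $f\leq\sigma/n$ and $\int_\bR\sigma^2ds=\frac23$, we find
$$
0<\mu\coloneqq\int_{S^2}K\lambda=4\pi\int_\bR f\lambda\,ds=4\pi\Big(2+2n\int_\bR f^2ds\Big)\leq4\pi\Big(2+\frac4{3n}\Big)<16\pi\,.
$$
Moser's inequality \cite{moser} states that $\log\int_{S^2}e^\psi\leq\frac1{32\pi}\int_{S^2}|\nabla\psi|^2+C$ for all antipodally symmetric $\psi\in H^1(S^2)$ with zero mean, where $C$ is universal. It follows that the weakly lower semicontinuous functional
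$$
\frac12\int_{S^2}|\nabla\psi|^2+\int_{S^2}K\lambda\psi-\mu\log\int_{S^2}Ke^\psi
$$
is coercive on the rotationally invariant functions with zero mean that are even in $w$. Since $K$ and $\lambda$ have the same symmetries, a minimizer is a smooth solution of the Euler-Lagrange equation. After adding a constant so that $\int Ke^\psi=\mu$, it solves \eqref{eq:conf}. \qed

\appendix

\section{}\label{app}

This appendix contains the curvature computation of Proposition \ref{prop:ricci} and the change of variables of Proposition \ref{prop:reduction}.

\subsection{Proof of Proposition \ref{prop:ricci}} \hfill\par

Fix a point of $P$. On each factor, choose normal coordinates and a K\"ahler potential $\varphi_j=|z|^2+O(|z|^4)$ for $\w_j$, and set $\varphi\coloneqq\sum_j\varphi_j$. The indices $\mu,\nu,\gamma$ label the resulting coordinates on $P$. We write $h_\mu,p_\mu,q_{\mu\alpha}$ for the data of the factor containing $z^\mu$. At $z=0$, the K\"ahler-Einstein condition reads $\sum_\gamma\varphi_{\mu\bar\nu\gamma\bar\gamma}=-p_\mu\delta_{\mu\nu}$, and only the indices $\gamma$ in the same factor as $\mu$ contribute.

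After a suitable choice of holomorphic trivializations, there are logarithmic fibre coordinates $\zeta^\alpha$ with $s_\alpha=\zeta^\alpha+\bar\zeta^\alpha+\sum_jq_{j\alpha}\varphi_j$. The components of \eqref{eq:metric} are then
$$
g_{\alpha\bar\beta}=f_\alpha\delta_{\alpha\beta}\,,\qquad g_{\alpha\bar\nu}=f_\alpha q_{\nu\alpha}\varphi_{\bar\nu}\,,\qquad g_{\mu\bar\nu}=h_\mu\varphi_{\mu\bar\nu}+\sum_\alpha f_\alpha q_{\mu\alpha}q_{\nu\alpha}\varphi_\mu\varphi_{\bar\nu}\,.
$$
At $z=0$, this matrix is diagonal, $\p_\mu s_\alpha=0$, and $\p_\mu\p_{\bar\mu}s_\alpha=q_{\mu\alpha}$. This proves \eqref{eq:lap}. At the same points, the only holomorphic first derivatives which can be non-zero are
$$
\p_\beta g_{\alpha\bar\alpha}=\p_{s_\beta}f_\alpha\,,\qquad\p_\beta g_{\mu\bar\mu}=\p_{s_\beta}h_\mu\,,\qquad\p_\nu g_{\alpha\bar\nu}=f_\alpha q_{\nu\alpha}\,,
$$
while
$$
\Delta g_{\alpha\bar\beta}=\delta_{\alpha\beta}\,\Delta f_\alpha\,,\qquad\Delta g_{\alpha\bar\nu}=0\,,\qquad\Delta g_{\mu\bar\nu}=\delta_{\mu\nu}\Big(\Delta h_\mu-p_\mu+\sum_\alpha\frac{q_{\mu\alpha}^2f_\alpha}{h_\mu}\Big)\,.
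$$
Substituting in \eqref{eq:S}, we obtain $S_{\alpha\bar\nu}=0$ and
$$
S_{\mu\bar\nu}=\delta_{\mu\nu}\Big(-h_\mu\Delta\log h_\mu+p_\mu-\sum_\alpha\frac{q_{\mu\alpha}^2f_\alpha}{h_\mu}\Big)\,,\qquad
S_{\alpha\bar\beta}=-\delta_{\alpha\beta}f_\alpha\Delta\log f_\alpha+f_\alpha f_\beta\sum_j\frac{n_jq_{j\alpha}q_{j\beta}}{h_j^2}\,.
$$
Comparing with $\lambda g$ gives \eqref{eq:base}, \eqref{eq:fibre} and \eqref{eq:mixed}. \qed

\subsection{Proof of Proposition \ref{prop:reduction}} \hfill\par

Since $\Gamma(\pm1)=0$ and $\Gamma'(\pm1)=\mp1$, we have $e^s=\frac{1+t}{1-t}\,e^{\chi(t)}$ with $\chi$ smooth on $[-1,1]$. Hence $t\mapsto w=\tanh(s/2)$ is a diffeomorphism of $[-1,1]$, and $f/\sigma=\rho\,dt/dw$. By Remark \ref{rem:smooth}, both $\w$ and $e^\psi\w$ are smooth metrics on $X$.

We have $\p_s=\Gamma\p_t$ and $f=\rho^2G$. The first order coefficient in \eqref{eq:lap} is $D\coloneqq n/h_1-n/h_2=-2nbt/Q$. We shall use the identities
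$$
Q=h_1h_2\,,\qquad H=\frac1{h_1^2}+\frac1{h_2^2}=\Big(\frac{2t}Q\Big)'\,,\qquad D'=-nbH\,,\qquad\frac{\Gamma'}\rho=-t\theta\,,\qquad t\Lambda+D\rho=-2t\kappa\,.
$$
They give
\begin{equation}\label{eq:Dt}
\Delta t=\frac{\Gamma'}\rho+D\Gamma=-t(1+2E)\,,\qquad\Delta u=Gu''-t(1+2E)u'\,.
\end{equation}
We claim that $\w$ has Einstein factor $\lambda=1+E$.

For $j=1$, since $(b^2-\rho^2)G=Eh_1h_2$, the left-hand side of \eqref{eq:base} is
$$
\frac{a+bt(1+2E)}{h_1}+\frac{(b^2-\rho^2)G}{h_1^2}=\frac{h_1+E(2bt+h_2)}{h_1}=1+E\,.
$$
The case $j=2$ follows by changing $t$ into $-t$.

Next, \eqref{eq:Dt} shows that $\cL u-R(u)=\Delta u+e^u-(1+E)$. So the second equation in \eqref{eq:reduced} is \eqref{eq:base} for $j=3,4$, and the third one is \eqref{eq:conf}.

It remains to check \eqref{eq:fibre}. Differentiating the first identity in \eqref{eq:Dt}, and using $\rho'=-\rho\,\delta'$, we get
$$
\Delta\log\Gamma=\frac{\Gamma''}\rho+D\Gamma'=-1-(2tE)'+t\theta\delta'+nb\rho HG\,.
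$$
Differentiating the product $2tE=\frac{2t}Q\cdot\frac{b^2-\rho^2}\rho\cdot\Gamma$, we get
$$
(2tE)'=(b^2-\rho^2)HG+\frac{2t(b^2+\rho^2)}Q\,G\delta'-2t^2\kappa\theta\,.
$$
Since $-\Delta\log f=\Delta\delta-\Delta\log\Gamma$, it follows that
\begin{align*}
-\Delta\log f+nHf-(1+E)&=G\delta''-t\Big(1+\theta-\frac{4\rho^2G}Q\Big)\delta'-(b-\rho)(n\rho-b-\rho)HG-\kappa\,(G+2t^2\theta)\\
&=G\delta''-tB\delta'-c\,\delta\,.
\end{align*}
By the first equation in \eqref{eq:reduced}, this equals $-2df/h_3^2$, which is \eqref{eq:fibre}. Condition \eqref{eq:mixed} is empty for $k=1$. The claim now follows from Proposition \ref{prop:ricci}, and $e^\psi\w$ has Einstein factor $1$ by \eqref{eq:conf}. \qed

\begin{thebibliography}{99}

\bibitem{acs1} D. Angella, S. Calamai, C. Spotti, On the Chern-Yamabe problem, \emph{Math. Res. Lett.} \textbf{24} (2017), 645--677.

\bibitem{acs2} D. Angella, S. Calamai, C. Spotti, Remarks on Chern-Einstein Hermitian metrics, \emph{Math. Z.} \textbf{295} (2020), 1707--1722, arXiv:1901.04309.

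\bibitem{ap} D. Angella, F. Pediconi, On cohomogeneity one Hermitian non-K\"ahler metrics, arXiv:2010.08475.

\bibitem{bb} L. B\'erard-Bergery, Sur de nouvelles vari\'et\'es riemanniennes d'Einstein, \emph{Inst. \'Elie Cartan} \textbf{6} (1982), 1--60.

\bibitem{bp} K. Broder, A. Pulemotov, Hermitian metrics with vanishing second Chern Ricci curvature, arXiv:2309.10295.

\bibitem{cw} J. Chen, J. Wang, A counterexample to the Chern-Yamabe conjecture in positive Gauduchon degree, arXiv:2612.14402.

\bibitem{cds} X. Chen, S. Donaldson, S. Sun, K\"ahler-Einstein metrics on Fano manifolds I, II, III, \emph{J. Amer. Math. Soc.} \textbf{28} (2015), 183--278.

\bibitem{futaki} A. Futaki, An obstruction to the existence of Einstein K\"ahler metrics, \emph{Invent. Math.} \textbf{73} (1983), 437--443.

\bibitem{fm} A. Futaki, S. Morita, Invariant polynomials of the automorphism group of a compact complex manifold, \emph{J. Differential Geom.} \textbf{21} (1985), 135--142.

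\bibitem{gauduchon} P. Gauduchon, La topologie d'une surface hermitienne d'Einstein, \emph{C. R. Acad. Sci. Paris S\'er. A-B} \textbf{290} (1980), A509--A512.

\bibitem{gi} P. Gauduchon, S. Ivanov, Einstein-Hermitian surfaces and Hermitian Einstein-Weyl structures in dimension 4, \emph{Math. Z.} \textbf{226} (1997), 317--326.

\bibitem{ks} N. Koiso, Y. Sakane, Non-homogeneous K\"ahler-Einstein metrics on compact complex manifolds, in \emph{Curvature and topology of Riemannian manifolds}, Lecture Notes in Math. \textbf{1201}, Springer, 1986, 165--179.

\bibitem{mabuchi} T. Mabuchi, Einstein-K\"ahler forms, Futaki invariants and convex geometry on toric Fano varieties, \emph{Osaka J. Math.} \textbf{24} (1987), 705--737.

\bibitem{moser} J. Moser, On a nonlinear problem in differential geometry, in \emph{Dynamical systems}, Academic Press, 1973, 273--280.

\bibitem{page} D. Page, A compact rotating gravitational instanton, \emph{Phys. Lett. B} \textbf{79} (1978), 235--238.

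\bibitem{pb} R. L. Plackett, J. P. Burman, The design of optimum multifactorial experiments, \emph{Biometrika} \textbf{33} (1946), 305--325.

\bibitem{podesta} F. Podest\`a, Homogeneous Hermitian manifolds and special metrics, \emph{Transform. Groups} \textbf{23} (2018), 1129--1147.

\bibitem{sakane} Y. Sakane, Examples of compact Einstein K\"ahler manifolds with positive Ricci tensor, \emph{Osaka J. Math.} \textbf{23} (1986), 585--616.

\bibitem{st} J. Streets, G. Tian, Hermitian curvature flow, \emph{J. Eur. Math. Soc.} \textbf{13} (2011), 601--634.

\bibitem{tian} G. Tian, K\"ahler-Einstein metrics with positive scalar curvature, \emph{Invent. Math.} \textbf{130} (1997), 1--37.

\bibitem{ww} J. Wang, M. Y. Wang, Einstein metrics on $S^2$-bundles, \emph{Math. Ann.} \textbf{310} (1998), 497--526.

\bibitem{wuebben} B. J. Wuebben, Slope stability of tangent bundles of smooth toric Fano varieties, arXiv:2608.20411.

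\bibitem{yang} X. Yang, RC-positivity, rational connectedness and Yau's conjecture, \emph{Camb. J. Math.} \textbf{6} (2018), 183--212.

\end{thebibliography}

\end{document}
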